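\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\textit{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{From Universal Inference to Optimal \texttt{E}-statistics by Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal \E-statistic for a composite null hypothesis is the likelihood ratio between the alternative and its reverse information projection (RIPr). The RIPr is rarely known explicitly, and a likelihood ratio against an approximation of it need not be even approximately valid. We show that the optimum can be approached with no loss of validity and without integrating over the sample space. One simulates $N-1$ data sets from the alternative, pools them with the observed data set, and projects the empirical measure of the pool on the null. The resulting likelihood ratio is an \E-statistic for every $N$. It equals universal inference for $N=1$ and becomes stronger as $N$ grows. If universal inference has finite loss, it converges to a limit that we identify. This limit is the optimal \E-statistic for compactly parameterized nulls and for nulls of finite pseudo-dimension, even if the information divergence is infinite, and we give rates of convergence. No rule that learns the denominator from simulations, and is valid for all alternatives, is stronger than the limit. In finite dimension, no such rule needs substantially fewer simulations. Pooling also gives tests between two composite hypotheses that have guaranteed level for every $N$ and whose power tends to the maximin power.
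\end{abstract}

\begin{IEEEkeywords}
Reverse Information Projections, Universal Inference, Monte Carlo Tests, \texttt{E}-variables.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{W}{e} call a nonnegative random variable $E$ an \E-statistic for a null hypothesis $\{Q_\theta:\theta\in\Theta\}$ if
\[
\int_\Omega E\dd Q_\theta\le 1\qquad\text{for all }\theta\in\Theta .
\]
Such statistics underlie a theory of testing in which evidence can be accumulated over a data-dependent number of studies \cite{ghk,savi}. Given an alternative $P$, there are two general constructions. With densities written in lowercase, they are
\[
E_{\mathrm{UI}}=\frac{p}{\sup_\theta q_\theta}\qquad\text{and}\qquad \hat E=\frac{p}{\hat q}.
\]
The first is universal inference \cite{ui,savi}. It requires only a maximum likelihood computation, but it wastes evidence. For $k$-dimensional exponential families with $n$ observations and a Bayes mixture alternative, it can lose $(k/2)\ln n$ in expected logarithm \cite{hao}. In the second, $\hat q$ is the reverse information projection (RIPr) of $P$ on the convex hull $\cC$ of the null, that is, the limit of mixtures that minimize the information divergence $D(P\|Q)$ \cite{li}. Gr\"unwald et al.\ \cite{ghk} proved that $\hat E$ is optimal. Lardy et al.\ \cite{lgh} extended this to infinite divergence, and Larsson et al.\ \cite{lrr} to arbitrary hypotheses.

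Existence is thus settled, but $\hat E$ is known explicitly only in special cases, such as group models \cite{perez} and certain exponential families \cite{hao}. Elsewhere the usual tool is a greedy approximation of $\hat q$ \cite{libarron,lgh,tuynman}. This requires integrals over the space of all data sets. More seriously, it does not produce an \E-statistic. Under moment conditions on the likelihood ratios, an approximation $q$ of $\hat q$ makes $p/q$ approximately valid \cite[Theorem~6]{lgh}. Without them, $p/q$ can have infinite expectation under the null however good the approximation is \cite[Example~3]{lgh}.

Here we give a general method that is always valid and approaches the optimum. Let $X_1$ be the observed data set, and simulate independent data sets $X_2,\dots,X_N$ from $P$. Let $\hat q_N$ be the mixture of null densities that maximizes $\sum_{i=1}^N\ln q(X_i)$, where the sum \emph{includes the observed data}, and put
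\begin{equation}\label{eq:intro}
E_N=\frac{p(X_1)}{\hat q_N(X_1)} .
\end{equation}
The reason for validity is short. The expectation of $E_N$ when $X_1\sim Q_\theta$ equals that of $q_\theta(X_1)/\hat q_N(X_1)$ when $X_1\sim P$. In the latter case the pool is exchangeable, so we may replace this ratio by
\[
\frac1N\sum_{i=1}^N\frac{q_\theta(X_i)}{\hat q_N(X_i)} ,
\]
which is at most one by the first-order condition for $\hat q_N$. For $N=1$, \eqref{eq:intro} is universal inference. We show that it improves with $N$ and, under weak conditions, converges to $\hat E$. The two general constructions are therefore the two ends of one sequence of \E-statistics.

\subsection{Contents and Overview}
Section~\ref{sec:background} recalls the RIPr and defines the loss of an \E-statistic. Section~\ref{sec:pooled} contains our first central result, Theorem~\ref{thm:main}, which establishes validity, monotonicity and the limit of $E_N$. Section~\ref{sec:greedy} shows that a greedy algorithm on the pool retains validity and needs no bound on likelihood ratios.

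Section~\ref{sec:optimal} concerns optimality. Our second central result, Theorem~\ref{thm:rates}, shows that the loss of $E_N$ tends to zero and gives rates. Theorem~\ref{thm:lower} is a converse for all rules that learn the denominator from simulations. Theorem~\ref{thm:composite} treats composite alternatives and most powerful tests. We then discuss related work and conclude in Section~\ref{sec:summary}. The proofs are collected in Appendix~\ref{app:proofs}.

\section{Background}\label{sec:background}
\subsection{Preliminaries}
All of $P$ and $Q_\theta$, $\theta\in\Theta$, are probability measures on $(\Omega,\mathcal F)$ with densities relative to a $\sigma$-finite measure $\mu$. A point of $\Omega$ is a whole data set, whose observations may be dependent. In particular, $P$ may be a Bayes mixture. The set of finite mixtures of the $Q_\theta$ is denoted by $\cC$.

To ensure measurability, we assume that there is a countable $\Theta_0\subseteq\Theta$ such that every $q_\theta$ is the pointwise limit of a sequence of densities indexed by $\Theta_0$. This holds, for example, if $\Theta$ is a separable metric space and $q_\theta(x)$ is continuous in $\theta$. We write $M=\sup_\theta q_\theta$ for the maximized likelihood, and $\Ex$ for expectation when $X_1,X_2,\dots$ are independent with law $P$.

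An \E-statistic may depend on auxiliary random variables of known law that are independent of the data $X_1$. Its expectation is then taken over these as well. Markov's inequality applies unchanged, and so does multiplication over studies if fresh auxiliary variables are used for each study.

\subsection{The Reverse Information Projection}
Following \cite{lgh}, let $D(P\|Q\rightsquigarrow\cC)=\sup_{Q'\in\cC}\int\ln(q'/q)\dd P$, and call $E$ \emph{stronger} than $E'$ if $\Ex\ln(E/E')\ge0$. By Jensen's inequality, $\Ex[E'/E]\le1$ is sufficient for this.

\begin{theorem}[Lardy et al.\ \cite{lgh}, Theorems 3 and 5]\label{thm:lgh}
Suppose that $D(P\|Q\rightsquigarrow\cC)<\infty$ for some $Q\in\cC$ with $P\ll Q$. Then there is a density $\hat q$, the RIPr of $P$ on $\cC$, such that:
\begin{enumerate}
\item $\int|\ln(q_n/\hat q)|\dd P\to0$ for a sequence $(Q_n)$ in $\cC$;
\item $\int q/\hat q\dd P\le1$ for all $Q\in\cC$;
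\item $\hat E=p/\hat q$ is the strongest \E-statistic.
\end{enumerate}
\end{theorem}

\subsection{E-statistics and Their Loss}
Every \E-statistic $E$ satisfies $\Ex[E\,q_n(X_1)/p(X_1)]\le1$. Fatou's lemma, along a subsequence for which $q_n\to\hat q$ almost surely, gives $\Ex[E/\hat E]\le 1$. The \emph{loss}
\[
\ell(E)=\Ex\ln(\hat E/E)
\]
is therefore a well-defined number in $[0,\infty]$. If $\inf_{Q\in\cC}D(P\|Q)$ is finite, the loss is the amount by which the growth rate $\Ex\ln E$ falls short of this infimum. By Lemma~\ref{lem:pinsker} in the appendix,
\[
\Ex\,|\ln(E/\hat E)|\le\ell(E)+\sqrt{8\ell(E)} ,
\]
so a statistic with small loss is close to $\hat E$ and hardly depends on the auxiliary variables.

Let $F=M/\hat q=\hat E/E_{\mathrm{UI}}$ be the factor lost by universal inference. We have $F\ge1$ almost surely under $P$. Except in Section~\ref{sec:composite}, we assume:
\begin{equation}\tag{A}\label{eq:A}
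\text{there is a $Q^\circ\in\cC$ with $P\ll Q^\circ$ such that $\Lambda=\ln(M/q^\circ)$ is $P$-integrable.}
\end{equation}
This implies the hypothesis of Theorem~\ref{thm:lgh}, and $\ell(E_{\mathrm{UI}})=\Ex\ln F$ is finite because $\ln F\le\Lambda+q^\circ/\hat q$. Conversely, if Theorem~\ref{thm:lgh} applies and $\Ex\ln F<\infty$, then \eqref{eq:A} holds with $Q^\circ=Q_n$ for large $n$. Thus \eqref{eq:A} says that universal inference has finite loss. It allows infinite information divergence.

\section{The Pooled Reverse Information Projection}\label{sec:pooled}
The maximum in the definition of $\hat q_N$ need not be attained in $\cC$, so we work with fitted values. Let $x=(x_1,\dots,x_N)$ satisfy $0<M(x_i)<\infty$ for all $i$, as is the case $P^N$-almost surely. Let $K(x)\subset\mathbb R^N$ be the closed convex hull of the vectors $(q_\theta(x_i))_{i\le N}$, $\theta\in\Theta$. This set is compact and contains a strictly positive vector.

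\begin{definition}
The \emph{pooled RIPr} $\lambda(x)$ is the unique maximizer of $\sum_i\ln v_i$ over $v\in K(x)$. We write $\lambda^N=\lambda(X_1,\dots,X_N)$ and
\[
E_N=p(X_1)/\lambda_1^N ,
\]
where $X_1$ is the data and $X_2,\dots,X_N$ are drawn independently from $P$. If $M(X_i)\in\{0,\infty\}$ for some $i$, we put $\lambda^N_1=\infty$ and $E_N=0$.
\end{definition}

The vector $\lambda(x)$ consists of the fitted values of the nonparametric maximum likelihood estimator for mixtures. If the set of likelihood vectors is closed, it is attained by a mixture with at most $N$ components \cite{lindsay}. Note that $p$ is evaluated only once, at the observed data.

To describe the limit, let $\cC^\sharp$ be the set of measurable $h\ge0$ such that, for every $N$,
\[
(h(X_1),\dots,h(X_N))\in K(X_1,\dots,X_N)\qquad P^N\text{-almost surely.}
\]
These are the functions that mixtures can interpolate, to any precision, on almost every finite sample. The set $\cC^\sharp$ is convex and contains the densities of all members of $\cC$.

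\begin{theorem}\label{thm:main}
The statistics $E_N$ have the following properties.
\begin{enumerate}
\item For every $N\ge1$, $E_N$ is an \E-statistic, and $E_1=E_{\mathrm{UI}}$ holds $P$-almost surely.
\item If $N\le N'$, then $\Ex[E_N/E_{N'}]\le1$. In particular, $E_{N'}$ is stronger than $E_N$.
\item There is a $g\in\cC^\sharp$, positive $P$-almost surely, such that $E_\infty=p/g$ satisfies $\Ex|\ln(E_N/E_\infty)|\to0$. Moreover, $g$ is the projection of $P$ on $\cC^\sharp$, in the sense that
\[
\int_\Omega \frac hg\dd P\le1\qquad\text{for all }h\in\cC^\sharp .
\]
\end{enumerate}
\end{theorem}

The first example shows why the observed data must be in the pool.

\begin{example}
Let the null consist of two measures $Q_1,Q_2$ with disjoint supports, and let $P=(Q_1+Q_2)/2$, so that $\hat E=1$. Let $Z$ be the number of simulations that fall in the same support as $X_1$. It is binomial with parameters $N-1$ and $1/2$. Then $E_N=N/(2(1+Z))$, which has expectation $1-2^{-N}$ under both $Q_1$ and $Q_2$. Fitting the mixture to the simulations alone would give $(N-1)/(2Z)$, which has infinite expectation for every $N\ge2$.
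\end{example}

We will see that $g=\hat q$ in the usual statistical models. For very rich nulls this can fail.

\begin{example}\label{ex:rich}
Let $P$ be uniform on $[0,1)$. Let the null consist of the uniform distributions on finite unions of dyadic intervals of total length $1/2$. Then $P\in\cC$, so $\hat q=1$. Every finite set is covered by such a union, so $g=2$ and $\ell(E_N)=\ln2$ for all $N$.
\end{example}

\subsection{Greedy Approximation}\label{sec:greedy}
The pooled RIPr need not be computed exactly. Algorithm~\ref{alg:greedy} uses one subroutine, which maximizes a weighted sum of $N$ likelihoods over $\theta$. We assume that these maxima are attained and are chosen measurably.

\begin{algorithm}
\caption{Greedy Approximation of the Pooled RIPr}\label{alg:greedy}
\begin{algorithmic}[1]
\State Draw $X_2,\dots,X_N$ from $P$, and list $X_1,\dots,X_N$ in uniformly random order as $x_1,\dots,x_N$
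\State Let $q=\frac1N\sum_i q_{\theta_i}$, where $\theta_i$ maximizes $q_\theta(x_i)$
\Loop
\State Let $\rho=\max_\theta\frac1N\sum_i q_\theta(x_i)/q(x_i)$, attained at $\theta^*$
\State \textbf{if} $\ln\rho\le\varepsilon$ \textbf{then return} $p(X_1)/(\rho\, q(X_1))$
\State Replace $q$ by $(1-s)q+s\,q_{\theta^*}$, where $s=(\rho-1)/(N\rho-1)$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:greedy}
For $\varepsilon\in(0,1]$, Algorithm~\ref{alg:greedy} stops after at most $3N\ln N+24N/\varepsilon$ updates. Its output is an \E-statistic with loss at most $\ell(E_N)+\varepsilon$.
\end{proposition}

The step size and the counting argument are those of Khachiyan \cite{khachiyan}; see also \cite{zhaofreund}. In contrast to \cite{libarron} and \cite[Proposition~5]{lgh}, the bound involves no likelihood ratios, because each point of the pool carries mass $1/N$.

\subsection{Discussion}
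By exchangeability, the loss can be written as
\begin{equation}\label{eq:overfit}
\ell(E_N)=\Ex\,\frac1N\sum_{i=1}^N\ln\frac{\lambda_i^N}{\hat q(X_i)}
=\Ex\sup_{Q\in\cC}\frac1N\sum_{i=1}^N\ln\frac{q(X_i)}{\hat q(X_i)} .
\end{equation}
This is the amount by which maximum likelihood over $\cC$ overfits, per data set. In universal inference all overfitting is charged to the observed data. After pooling it is shared with the simulations. That expectations like \eqref{eq:overfit} decrease with $N$ is familiar from stochastic programming \cite{mak}, and consistency of mixture estimators has a long history \cite{pfanzagl,patilea}. Theorem~\ref{thm:main} gives these quantities a meaning in testing: each is the loss of a valid \E-statistic.

\section{Optimal \texttt{E}-statistics}\label{sec:optimal}
We call the null \emph{compactly parameterized} if $\Theta$ is a dense subset of a compact metric space to which $\theta\mapsto q_\theta(x)$ extends continuously for every $x$. The added limit functions need not integrate to one, and $\Theta$ may be infinite-dimensional.

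The \emph{pseudo-dimension} of the null is the Vapnik--Chervonenkis dimension of the sets $\{(x,y):y<q_\theta(x)\}$. Any subset of a $k$-dimensional exponential family, curved or not, has pseudo-dimension at most $k+1$ at every sample size. Indeed, up to a fixed function, its log-densities lie in a linear space of dimension at most $k+1$. For $t\ge1$, put
\[
G(t)=\Ex\ln^+(F/t),\qquad\text{where }\ln^+=\max(\ln,0).
\]
Under \eqref{eq:A}, $G$ decreases from $G(1)=\ell(E_{\mathrm{UI}})$ to zero.

\begin{theorem}\label{thm:rates}
In each of the following cases $\ell(E_N)\to0$, so that $E_\infty=\hat E$ holds $P$-almost surely.
\begin{enumerate}
\item The null is compactly parameterized.
\item The null has pseudo-dimension at most $d$, where $1\le d<\infty$. Then, for a universal constant $c$ and all $t\ge1$,
\begin{equation}\label{eq:vc}
\ell(E_N)\le G(t)+\ln\bigl(1+c\sqrt u+cu\bigr),\qquad u=\frac{d\,t\ln(\eu t)}{N}.
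\end{equation}
\item The null densities span a linear space of dimension $r<\infty$. Then $\ell(E_N)\le(1+r\ln(N+1))/N$.
\item The null densities are $q_\theta=q^\circ\exp(\theta\cdot T-A(\theta))$ for $\theta\in\Theta\subset\mathbb R^k$, where $\theta$ and $A(\theta)$ are bounded on $\Theta$ and $\Ex\exp(\beta|T|)<\infty$ for some $\beta>0$. Then $\ell(E_N)=O((\ln N)^{k+1}/N)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $q_\theta(x)=\theta^x(1-\theta)$ for $x\in\mathbb N_0$ and $\theta\in[0,1)$, and let $P=Q_{1/2}$. This is the case in which \cite[Example~3]{lgh} finds that arbitrarily good approximations of the RIPr give infinite expectations. The family extends continuously to $[0,1]$, and \eqref{eq:A} holds with $Q^\circ=P$ because $M\le1$. Hence every $E_N$ is valid and $\ell(E_N)\to0$.

The same conclusion holds for a Cauchy alternative and the null $\{\mathcal N(\theta,1):|\theta|\le1\}$. Here the information divergence is infinite, and \eqref{eq:A} follows from $M\le\sqrt{\eu}\,(q_{-1}+q_1)$.
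\end{example}

The bound \eqref{eq:vc} can be used without knowing $\hat q$. Suppose that $\Ex\exp(\beta\Lambda)\le B$ for some $\beta>0$, and let $\gamma=\beta/(1+\beta)$. Since $F=\exp(\Lambda)\,q^\circ/\hat q$ and $\Ex[q^\circ/\hat q]\le1$, H\"older's inequality gives $\Ex F^\gamma\le B^{1-\gamma}\le B$. Therefore
\begin{equation}\label{eq:Gbound}
G(t)\le B\,t^{-\gamma}/\gamma .
\end{equation}

\begin{example}
Consider testing independence in an $I\times J$ table from $n$ i.i.d.\ observations, against any i.i.d.\ alternative with positive margins. The null is an exponential family, with $d\le I+J-1$. Let $Q^\circ$ have the same margins as $P$. Then $\Lambda=\Lambda_{\rm row}+\Lambda_{\rm col}$, where each term is $n$ times the divergence from an empirical margin to the true one. Agrawal \cite{agrawal} proved that $\Ex\exp(s\Lambda_{\rm row})\le(1-s)^{-(I-1)}$ for $0\le s<1$, and likewise for the columns. By Cauchy--Schwarz we may take $\beta=1/4$ and $B=2^{(I+J-2)/2}$ in \eqref{eq:Gbound}. Loss $\varepsilon$ is thus reached with a number of simulations that depends only on $I$, $J$ and $\varepsilon$, whatever the sample size and the alternative.
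\end{example}

\subsection{Lower Bounds for Simulation}
One could use the simulations in many other ways, for instance by regularizing the fit or by splitting the pool. The following definition covers all such proposals that, like the pooled RIPr, remain valid when the alternative is changed.

\begin{definition}
A \emph{simulation rule} of size $N$ is a measurable function $\Gamma:\Omega^N\to(0,\infty]$ with the following property. For every probability measure $P'\ll P$, the ratio $p'(X_1)/\Gamma(X_1,\dots,X_N)$ is an \E-statistic when $X_2,\dots,X_N$ are drawn independently from $P'$.
\end{definition}

The rule may depend on the null in any way, and no limit is placed on its computation.

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a simulation rule of size $N$ and let $E=p(X_1)/\Gamma(X_1,\dots,X_N)$.
\begin{enumerate}
\item For all $N'\ge N$,
\[
\Ex\left[\frac{E}{E_{N'}}\right]\le\prod_{j=1}^{N-1}\Bigl(1-\frac j{N'}\Bigr)^{-1}.
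\]
Consequently $\Ex[E/E_\infty]\le1$, so $E_\infty$ is stronger than $E$.
\item $\ell(E)\ge G(\eu^2N)$.
\end{enumerate}
\end{theorem}

By the first part, if any sequence of simulation rules has vanishing loss, then so does the pooled RIPr. In particular, no rule does better in Example~\ref{ex:rich}. The proof of the second part does not use \eqref{eq:A}. It shows that if Theorem~\ref{thm:lgh} applies but \eqref{eq:A} fails, then every simulation rule has infinite loss. Taking $t=\eu^2N$ in \eqref{eq:vc} gives a comparison that holds for each testing problem separately.

\begin{corollary}
Let the null have pseudo-dimension at most $d$, and let $E$ come from a simulation rule of size $N$. There is a universal constant $c'$ such that
\[
\ell(E_N)\le\ell(E)+\ln\bigl(c'd\ln(\eu N)\bigr).
\]
Furthermore, for $\varepsilon\in(0,1]$ we have $\ell(E_{N'})\le\ell(E)+\varepsilon$ whenever $N'\ge c'dN\ln(\eu N)/\varepsilon^2$.
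\end{corollary}

The number of simulations needed is thus governed by the factor $F$ that universal inference loses. This factor can be exponential in the dimension. For the null $\{\mathcal N(\theta,I_k):\theta\in\mathbb R^k\}$ and $P=\mathcal N(0,\sigma^2I_k)$ with $\sigma\le1$, we have $\Ex[q_\theta/q_0]\le1$ for all $\theta$. Hence $\hat q=q_0$ and $\ln F=|X_1|^2/2$, and every simulation rule loses at least $\sigma^2k/2-2-\ln N$.

\subsection{Composite Alternatives and Most Powerful Tests}\label{sec:composite}
Pooling applies to other optimality criteria as well. Let the null $\{Q_\theta:\theta\in\Theta\}$ and the alternative $\{P_\eta:\eta\in H\}$ be indexed by compact metric spaces. Take $\mu$ to be a dominating probability measure from which we can sample, and suppose that $q_\theta(x)$ and $p_\eta(x)$ are continuous in the parameter for every $x$. Fix $0\le a<1<b<\infty$ and a continuous function $U:[a,b]\to[0,\infty)$. Define
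\[
v^*=\sup_E\,\inf_{\eta\in H}\int_\Omega U(E)\dd P_\eta ,
\]
where $E$ ranges over the \E-statistics $\Omega\to[a,b]$.

Two choices are of particular interest. For $a>0$ and $U(y)=\ln(y/a)$, this is, up to an additive constant, the worst-case growth criterion of \cite{ghk} restricted to the range $[a,b]$; see \cite{ram} for its duality theory. For $a=0$, $b=1/\alpha$ and $U(y)=\alpha y$, the functions $\alpha E$ are exactly the randomized tests of level $\alpha$, and $v^*$ is the maximin power.

Draw $X_2,\dots,X_N$ independently from $\mu$ and solve the finite problem
\begin{equation}\label{eq:program}
\max_{y\in[a,b]^N}\ \min_{\eta\in H}\frac1N\sum_{i=1}^Np_\eta(X_i)U(y_i)
\qquad\text{subject to}\qquad
\sum_{i=1}^Nq_\theta(X_i)(y_i-1)\le0\ \text{ for all }\theta .
\end{equation}
The vector of ones is feasible, and a measurable solution exists by the measurable maximum theorem. As in Algorithm~\ref{alg:greedy}, the pool is passed to the solver in uniformly random order. Let $Y_N$ be the coordinate of the solution that belongs to the observed data.

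\begin{theorem}\label{thm:composite}
For every $N$, $Y_N$ is an \E-statistic. With $\Ex_\eta$ denoting expectation when $X_1\sim P_\eta$,
\[
\liminf_{N\to\infty}\ \inf_{\eta\in H}\Ex_\eta U(Y_N)\ge v^* .
\]
In particular, for the second choice above, rejecting with probability $\alpha Y_N$ has level at most $\alpha$ for every $N$, and its worst-case power tends to the maximin power.
\end{theorem}

The constraints in \eqref{eq:program} do not change if $q_\theta$ is multiplied by a positive function of $\theta$. The null therefore needs to be known only up to normalizing constants.

\subsection{Related Work}
Treating the data and the simulations symmetrically is the idea behind Monte Carlo tests \cite{dwass} and full conformal prediction \cite{alrw}. The closest antecedent of our validity argument is due to Harrison \cite{harrison}. He showed that importance sampling $p$-values, normalized or not, become valid when the observed point is added to the sample. We use the same change of measure and the same symmetry. Our contribution is to solve the optimal testing problem for a composite null on the pool, and to determine what this achieves. Refitting after adding the point of evaluation also appears in density estimation \cite{mourtada}.

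For composite nulls, Dufour \cite{dufour} obtains valid tests by maximizing the Monte Carlo $p$-value of a given statistic over the nuisance parameter. This does not aim at optimality. Elliott et al.\ \cite{emw} construct nearly optimal tests from approximately least favorable priors, and check the level numerically. Theorem~\ref{thm:composite} gives asymptotic optimality together with a level guarantee that is free of simulation error.

The first part of Theorem~\ref{thm:lower} compares sampling with and without replacement, as in finite de Finetti theorems \cite{df}. The contamination argument in the second part is similar to the one that gives the factor $\eu$ in Vovk's comparison of i.i.d.\ and conformal prediction \cite{vovk}.

\section{Summary and Future Work}\label{sec:summary}
Projecting the empirical measure of the data and of simulations from the alternative gives a valid \E-statistic for any number of simulations. These statistics increase in strength from universal inference to a limit that no simulation rule surpasses. For compactly parameterized and finite-dimensional nulls satisfying \eqref{eq:A}, the limit is the optimal \E-statistic.

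Two limitations suggest further work. First, the method is not efficient in high dimension. The maximization over $\theta$ need not be concave, and the number of simulations can be exponential. Theorem~\ref{thm:lower} shows that avoiding the second difficulty requires more information on $P$ than independent draws provide. Since validity uses only exchangeability, dependent pools are a natural candidate. Second, $E_N$ is defined for a fixed sampling plan. It supports optional continuation across studies, but we do not claim that recomputing it after each observation within a study gives an \E-process.

\appendices
\section{Proofs}\label{app:proofs}
\subsection{Proofs for Section~\ref{sec:pooled}}
We begin with a standard inequality of Pinsker type.

\begin{lemma}\label{lem:pinsker}
If $R\ge0$, $\Ex R\le1$ and $\delta=-\Ex\ln R<\infty$, then $\delta\ge0$ and $\Ex|\ln R|\le\delta+\sqrt{8\delta}$.
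\end{lemma}
\begin{proof}
Since $R-1-\ln R\ge(1-R)_+^2/2$, we have $\Ex(1-R)_+^2\le2\delta$. Using $\Ex R\le1$ again,
\[
\Ex\ln^+R\le\Ex(R-1)_+\le\Ex(1-R)_+\le\sqrt{2\delta}.
\]
The claim follows from $|\ln R|=-\ln R+2\ln^+R$.
\end{proof}

\begin{lemma}\label{lem:kkt}
The map $x\mapsto\lambda(x)$ is measurable, and permuting $x$ permutes $\lambda(x)$ in the same way. Moreover,
\begin{equation}\label{eq:kkt}
\frac1N\sum_{i=1}^N\frac{v_i}{\lambda_i(x)}\le1\qquad\text{for all }v\in K(x),
\end{equation}
and $M(x_i)/N\le\lambda_i(x)\le M(x_i)$.
\end{lemma}
\begin{proof}
The maximizer is strictly positive, and it is unique by strict concavity. Uniqueness gives the statement on permutations. For $v\in K(x)$, the derivative of $\sum_i\ln((1-s)\lambda_i+sv_i)$ at $s=0$ is at most zero, which is \eqref{eq:kkt}. Keeping one term of \eqref{eq:kkt} gives $q_\theta(x_i)\le N\lambda_i$ for all $\theta$. The bound $v_i\le M(x_i)$ holds on all of $K(x)$.

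For measurability, enumerate the mixtures with rational weights and components in $\Theta_0$. Their value vectors are dense in $K(x)$, so $\max_{v\in K(x)}\prod_iv_i$ is measurable. Choose the first vector whose product is within $1/j$ of this maximum. This choice is measurable, and it converges to $\lambda(x)$ as $j\to\infty$ by compactness and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kkt}, the pairs $(X_i,\lambda_i^N)$, $i\le N$, have the same law under $P^N$. For $h\in\cC^\sharp$, \eqref{eq:kkt} therefore gives
\begin{equation}\label{eq:valid}
\Ex\frac{h(X_1)}{\lambda_1^N}=\Ex\,\frac1N\sum_{i=1}^N\frac{h(X_i)}{\lambda_i^N}\le1 .
\end{equation}

(1) When $X_1\sim Q_\theta$, the expectation of $E_N$ is
\[
\iint\frac{q_\theta(x_1)p(x_1)}{\lambda_1(x)}\dd\mu(x_1)\dd P^{N-1}(x_2,\dots,x_N)=\Ex\frac{q_\theta(X_1)}{\lambda_1^N},
\]
which is at most one by \eqref{eq:valid}. For $N=1$ we have $\lambda_1=M(x_1)$.

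(2) The first $N$ coordinates of $\lambda^{N'}$ form a vector in $K(X_1,\dots,X_N)$. By symmetry in the first $N$ data sets and \eqref{eq:kkt},
\[
\Ex\frac{E_N}{E_{N'}}=\Ex\frac{\lambda_1^{N'}}{\lambda_1^N}=\Ex\,\frac1N\sum_{i=1}^N\frac{\lambda_i^{N'}}{\lambda_i^N}\le1 .
\]

(3) The losses $\ell(E_N)$ are nonnegative by (1), nonincreasing by (2), and finite by \eqref{eq:A}. Hence they converge. Apply Lemma~\ref{lem:pinsker} to $R=\lambda_1^{N'}/\lambda_1^N$, for which $\delta=\ell(E_N)-\ell(E_{N'})$. It follows that the bounded random variables $Z_N=\ln(\lambda_1^N/M(X_1))$ form a Cauchy sequence in $L_1(P^\infty)$. Call the limit $Z$.

Each finite permutation of $X_2,X_3,\dots$ leaves $Z_N$ unchanged for all large $N$, so it leaves $Z$ unchanged almost surely. By Fubini's theorem and the Hewitt--Savage zero-one law, $Z(x_1,\cdot)$ is almost surely constant for $P$-almost every $x_1$. Thus $Z=\ln(g(X_1)/M(X_1))$ for a positive measurable function $g$, and $\Ex|\ln(E_N/E_\infty)|=\Ex|Z_N-Z|\to0$.

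By symmetry, $\lambda_i^{N'}\to g(X_i)$ in probability for each fixed $i$. The vector $(\lambda_i^{N'})_{i\le N}$ lies in the closed set $K(X_1,\dots,X_N)$. Passing to an almost surely convergent subsequence shows that $g\in\cC^\sharp$. Along such a subsequence, Fatou's lemma and \eqref{eq:valid} give $\int h/g\dd P\le1$ for every $h\in\cC^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
For $N=1$ the algorithm stops at once, so let $N\ge2$. Put $\Delta=\sum_i\ln(\lambda_i(x)/q(x_i))\ge0$ and $\kappa=\ln\rho$. By Jensen's inequality, $\Delta\le N\kappa$. Initially $q(x_i)\ge M(x_i)/N$, so $\Delta\le N\ln N$.

In an update, the numbers $z_i=q_{\theta^*}(x_i)/q(x_i)$ are nonnegative with sum $N\rho$. A concave function on a simplex is minimized at a vertex, so $\Delta$ decreases by
\begin{align*}
\sum_i\ln(1-s+sz_i)&\ge\ln(1-s+sN\rho)+(N-1)\ln(1-s)\\
&=\ln\rho-(N-1)\ln\Bigl(1+\frac{\rho-1}{(N-1)\rho}\Bigr)\\
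&\ge\kappa-1+\exp(-\kappa)\ \ge\ \tfrac13\min(\kappa,\kappa^2).
\end{align*}
At most $3N\ln N$ updates therefore occur before $\kappa\le1$ for the first time. Once $\kappa\le2^{-j}$ has occurred, $\Delta\le N2^{-j}$ from then on. Each update with $\kappa>2^{-j-1}$ decreases $\Delta$ by at least $4^{-j-1}/3$, so $\kappa\le2^{-j-1}$ occurs within $12N2^j$ further updates. Summing over the $j\ge0$ with $2^{-j}>\varepsilon$ gives at most $24N/\varepsilon$ updates.

At termination, $N^{-1}\sum_iq_\theta(X_i)/(\rho q(X_i))\le1$ for all $\theta$. Because of the random order, the pairs $(X_i,\rho q(X_i))$ have the same law when the pool is drawn from $P^N$. Validity follows as in Theorem~\ref{thm:main}~(1). The loss exceeds $\ell(E_N)$ by
\[
\Ex\,\frac1N\sum_{i=1}^N\ln\frac{\rho\, q(X_i)}{\lambda_i^N}=\Ex[\kappa-\Delta/N]\le\varepsilon. \qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:optimal}}
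Write $\mathbb P_Nf=N^{-1}\sum_{i\le N}f(X_i)$. We use two known results on i.i.d.\ samples.

\begin{lemma}[Wald's uniform law; {\cite[Theorem 16(b)]{ferguson}}]\label{lem:wald}
Let $f_\theta(x)$ be measurable in $x$ and continuous in $\theta$ on a compact metric space, and bounded above by a constant. Then, almost surely, $\limsup_N\sup_\theta\mathbb P_Nf_\theta\le\sup_\theta\Ex f_\theta$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 2.1]{gine}} with {\cite[Theorem 2.6.7]{vdvw}}]\label{lem:vc}
There is a universal constant $c$ with the following property. Consider a countable class of measurable functions with values in $[0,t]$, $t\ge1$, of pseudo-dimension at most $d$, such that $\Ex f^2\le t$ for each member. Then $\Ex\sup_f|\mathbb P_Nf-\Ex f|\le c(\sqrt u+u)$, where $u=d\,t\ln(\eu t)/N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rates} (1) and (2)]
Discard the $P$-null set on which $0<\hat q\le M<\infty$ fails. Fix $t\ge1$, and put $w=\min(1,t/F)/\hat q$ and $f_\theta=wq_\theta$. Then $0\le f_\theta\le t$, and $\Ex f_\theta\le1$ by Theorem~\ref{thm:lgh}. Let $S_N=\sup_{\theta\in\Theta_0}\mathbb P_Nf_\theta$. Since $\lambda^N\in K(X_1,\dots,X_N)$, Jensen's inequality gives
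\[
\frac1N\sum_i\ln\bigl(w(X_i)\lambda_i^N\bigr)\le\ln\Bigl(\frac1N\sum_iw(X_i)\lambda_i^N\Bigr)\le\ln S_N .
\]
We have $-\ln\hat q=\ln w+\ln^+(F/t)$, so \eqref{eq:overfit} yields
\begin{equation}\label{eq:trunc}
\ell(E_N)\le G(t)+\ln\Ex S_N .
\end{equation}

In case (1), $f_\theta$ extends continuously to the compact space, and Fatou's lemma shows that $\Ex f_\theta\le1$ at the added points too. Lemma~\ref{lem:wald} and the bound $S_N\le t$ give $\limsup_N\Ex S_N\le1$. Hence $\limsup_N\ell(E_N)\le G(t)$, which tends to zero as $t\to\infty$.

In case (2), multiplication by the positive function $w$ preserves the pseudo-dimension, and $\Ex f_\theta^2\le t$. Lemma~\ref{lem:vc} gives $\Ex S_N\le1+c(\sqrt u+u)$, and \eqref{eq:vc} follows from \eqref{eq:trunc}. Letting $N\to\infty$ and then $t\to\infty$ gives $\ell(E_N)\to0$.

Whenever $\ell(E_N)\to0$, Lemma~\ref{lem:pinsker} with $R=E_N/\hat E$ shows that $E_\infty=\hat E$.
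\end{proof}

For the faster rates we use the volume argument that Blum and Kalai \cite{blum} gave for universal portfolios.

\begin{lemma}\label{lem:rank}
Let $B\in\mathcal F$ and $\xi\ge0$, and let $V$ be a linear space of measurable functions of dimension at most $r$. Suppose that for each $\theta\in\Theta_0$ there is a $v_\theta\in V$ with $q_\theta\le v_\theta\le q_\theta+\xi q^\circ$ on $B$. Then
\[
\ell(E_N)\le\xi+\frac{1+r\ln(N+1)}N+\int_{B^c}(1+\ln F)\dd P .
\]
\end{lemma}
\begin{proof}
Let $f_\theta$ equal $v_\theta/\hat q$ on $B$ and $1$ elsewhere. These functions are nonnegative, with expectation at most $1+\xi+P(B^c)$. Their convex hull $\mathcal A$ is a bounded subset of an affine subspace of $L_1(P)$ of dimension at most $r$. Fix versions of a basis of its span, so that evaluation at a point is linear. Since $\Theta_0$ is countable, this changes the $f_\theta$ only on a common null set.

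Let $\nu$ be the uniform distribution on $\mathcal A$ within its affine hull, and let $s=1/(N+1)$. For $f^*\in\mathcal A$, the set $(1-s)f^*+s\mathcal A\subseteq\mathcal A$ has $\nu$-measure at least $s^r$, and each of its members is at least $(1-s)f^*$. As $(1-s)^N\ge1/\eu$,
\[
\prod_if^*(X_i)\le\eu(N+1)^r\,W,\qquad\text{where }W=\int_{\mathcal A}\prod_if(X_i)\dd\nu(f).
\]
For every mixture $q$ with components in $\Theta_0$, there is an $f^*\in\mathcal A$ with $q/\hat q\le f^*$ on $B$ and $q/\hat q\le Ff^*$ on $B^c$. The value vectors of these mixtures are dense in $K(X_1,\dots,X_N)$, so
\[
\prod_i\frac{\lambda_i^N}{\hat q(X_i)}\le\eu(N+1)^r\,W\prod_{i:X_i\notin B}F(X_i).
\]
By independence, $\Ex\ln W\le\ln\Ex W\le N(\xi+P(B^c))$. Take logarithms and expectations, and use \eqref{eq:overfit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates} (3) and (4)]
Part (3) is Lemma~\ref{lem:rank} with $B=\Omega$ and $\xi=0$.

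For (4), let $N\ge2$ and $B=\{|T|\le(2/\beta)\ln N\}$. Markov's inequality gives $P(B^c)=O(N^{-2})$. On $B$ we have $|\theta\cdot T-A(\theta)|\le c_1\ln N$ for a constant $c_1$. On $[-c_1\ln N,c_1\ln N]$, the Taylor polynomial $\pi_m$ of the exponential function has error at most
\[
N^{c_1}\Bigl(\frac{\eu c_1\ln N}{m+1}\Bigr)^{m+1},
\]
which is at most $1/N$ for a degree $m=O(\ln N)$. The functions $v_\theta=q^\circ\,(\pi_m(\theta\cdot T-A(\theta))+1/N)$ thus satisfy the hypothesis of Lemma~\ref{lem:rank} with $\xi=2/N$ and $r=(m+1)^k$.

Finally, $0\le\ln F\le\Lambda+\ln^+(q^\circ/\hat q)$. The first term on the right is at most a constant times $1+|T|$, and $\Ex[q^\circ/\hat q]\le1$, so $\ln F$ is square integrable. By Cauchy--Schwarz, the integral over $B^c$ is $O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As in the proof of Theorem~\ref{thm:main}~(1), the defining property of a simulation rule reads
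\begin{equation}\label{eq:rule}
\int\frac{q_\theta(x_1)}{\Gamma(x)}\dd(P')^N(x)\le1\qquad\text{for all $\theta$ and all $P'\ll P$.}
\end{equation}

(1) For $x\in\Omega^{N'}$ and $v\in\mathbb R^{N'}$, let
\[
\Phi(x,v)=(N')^{-N}\sum_{j_1,\dots,j_N}\frac{v_{j_1}}{\Gamma(x_{j_1},\dots,x_{j_N})},
\]
where the sum is over distinct indices in $\{1,\dots,N'\}$. Write $\Phi_\theta(x)$ for the value at $v=(q_\theta(x_j))_{j\le N'}$. Take sets $B_1,\dots,B_{N'}$ of positive $P$-measure and apply \eqref{eq:rule} to $P'=(N')^{-1}\sum_jP(\cdot\mid B_j)$. Expanding $(P')^N$ and dropping the terms with a repeated index gives
\[
\Ex\bigl[\Phi_\theta(X_1,\dots,X_{N'})\mid X_1\in B_1,\dots,X_{N'}\in B_{N'}\bigr]\le1 .
\]
Thus $\int_S\Phi_\theta\dd P^{N'}\le P^{N'}(S)$ for all measurable rectangles $S$. This extends to their finite disjoint unions, and then to all measurable sets by the monotone class theorem. It follows that, almost surely, $\Phi_\theta\le1$ for all $\theta\in\Theta_0$.

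Since $\Phi$ is linear in $v$, the same bound holds on all of $K(X_1,\dots,X_{N'})$, and in particular at $v=\lambda^{N'}$. By symmetry, each term of the sum then has expectation $\Ex[\lambda_1^{N'}/\Gamma(X_1,\dots,X_N)]=\Ex[E/E_{N'}]$. There are $(N')^N\prod_{j=1}^{N-1}(1-j/N')$ terms, which proves the inequality. Let $N'\to\infty$ along a subsequence on which $E_{N'}\to E_\infty$ almost surely. Fatou's lemma gives $\Ex[E/E_\infty]\le1$.

(2) Let $\phi(x_1)=\Ex[1/\Gamma(x_1,X_2,\dots,X_N)]$. For a set $B$ of positive $P$-measure, take $P'=(1-1/N)P+P(\cdot\mid B)/N$. Since $(1-1/N)^{N-1}\ge1/\eu$,
\[
(P')^N\ge\frac1{\eu N}\,P(\cdot\mid B)\otimes P^{N-1}.
\]
By \eqref{eq:rule}, $\int_Bq_\theta\phi\dd P\le\eu N\,P(B)$. As $B$ is arbitrary and $\Theta_0$ is countable, $\phi\le\eu N/M$ almost surely. Hence $R=\Ex[E/\hat E\mid X_1]=\hat q(X_1)\phi(X_1)$ satisfies $R\le\eu N/F$, and also $\Ex R\le1$. Jensen's inequality and the bound $R-1-\ln R\ge\ln^+(1/(\eu R))$ now give
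\[
\ell(E)\ge-\Ex\ln R\ge\Ex[R-1-\ln R]\ge\Ex\ln^+\frac F{\eu^2N}=G(\eu^2N). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
In this proof, $\Ex$ refers to a pool drawn from $\mu^N$. Let $y$ be the solution of \eqref{eq:program} and let $V_N\ge0$ be its value. Because of the random order, the pairs $(X_i,y_i)$ have the same law. When $X_1\sim Q_\theta$, the expectation of $Y_N-1$ is therefore
\[
\Ex[q_\theta(X_1)(y_1-1)]=\Ex\,\frac1N\sum_iq_\theta(X_i)(y_i-1)\le0 .
\]
This proves validity. In the same way, for every $\eta$,
\begin{equation}\label{eq:value}
\Ex_\eta U(Y_N)=\Ex\,\frac1N\sum_ip_\eta(X_i)U(y_i)\ge\Ex V_N .
\end{equation}

Let $E:\Omega\to[a,b]$ be any \E-statistic, and fix $\varepsilon\in(0,1)$ and $t>0$. Put $E'=(1-\varepsilon)E+\varepsilon a$ on $\{M\le t\}$ and $E'=a$ elsewhere. The functions $q_\theta(E'-1)$ are bounded above by $tb$, and their $\mu$-integrals are at most $-\varepsilon(1-a)<0$. By Lemma~\ref{lem:wald}, almost surely the vector $(E'(X_i))_{i\le N}$ is feasible in \eqref{eq:program} for all large $N$. Applying the same lemma to $-p_\eta U(E')\le0$ gives
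\[
\liminf_NV_N\ge\inf_\eta\int U(E')\dd P_\eta\qquad\text{almost surely.}
\]
By Fatou's lemma, the same lower bound holds for $\liminf_N\Ex V_N$.

Let $\omega_U$ be the modulus of continuity of $U$. Then
\[
\int U(E')\dd P_\eta\ge\int U(E)\dd P_\eta-\omega_U(\varepsilon b)-P_\eta(M>t)\max U .
\]
The function $M$ is finite by compactness, and $\eta\mapsto P_\eta(M>t)$ is continuous by Scheff\'e's lemma. By Dini's theorem, $\sup_\eta P_\eta(M>t)\to0$ as $t\to\infty$. Let $t\to\infty$ and $\varepsilon\to0$, take the supremum over $E$, and use \eqref{eq:value}. For the last assertion, note that no test of level $\alpha$ has worst-case power above $v^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ghk} P. Gr\"unwald, R. de Heide, and W. Koolen, ``Safe testing,'' \emph{J. R. Stat. Soc. Ser. B}, vol. 86, 2024.
\bibitem{savi} A. Ramdas, P. Gr\"unwald, V. Vovk, and G. Shafer, ``Game-theoretic statistics and safe anytime-valid inference,'' \emph{Statist. Sci.}, vol. 38, 2023.
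\bibitem{ui} L. Wasserman, A. Ramdas, and S. Balakrishnan, ``Universal inference,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 117, 2020.
\bibitem{hao} Y. Hao and P. Gr\"unwald, ``E-values for exponential families: the general case,'' arXiv:2409.11134, 2024.
\bibitem{li} J. Q. Li, ``Estimation of mixture models,'' Ph.D. dissertation, Yale University, 1999.
\bibitem{lgh} T. Lardy, P. Gr\"unwald, and P. Harremo\"es, ``Reverse information projections and optimal e-statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024. arXiv:2306.16646.
\bibitem{lrr} M. Larsson, A. Ramdas, and J. Ruf, ``The numeraire e-variable and reverse information projection,'' \emph{Ann. Statist.}, vol. 53, 2025.
\bibitem{perez} M. F. P\'erez-Ortiz, T. Lardy, R. de Heide, and P. Gr\"unwald, ``E-statistics, group invariance and anytime-valid testing,'' \emph{Ann. Statist.}, vol. 52, 2024.
\bibitem{libarron} J. Q. Li and A. R. Barron, ``Mixture density estimation,'' in \emph{Advances in Neural Information Processing Systems}, vol. 12, 1999.
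\bibitem{tuynman} A. Tuynman and T. Mathieu, ``Optimal posterior e-values with non-convex parameter sets with applications to voting systems,'' arXiv:2606.29998, 2026.
\bibitem{lindsay} B. G. Lindsay, ``The geometry of mixture likelihoods: a general theory,'' \emph{Ann. Statist.}, vol. 11, 1983.
\bibitem{khachiyan} L. G. Khachiyan, ``Rounding of polytopes in the real number model of computation,'' \emph{Math. Oper. Res.}, vol. 21, 1996.
\bibitem{zhaofreund} R. Zhao and R. M. Freund, ``Analysis of the Frank--Wolfe method for convex composite optimization involving a logarithmically-homogeneous barrier,'' \emph{Math. Program.}, vol. 199, 2023.
\bibitem{mak} W.-K. Mak, D. P. Morton, and R. K. Wood, ``Monte Carlo bounding techniques for determining solution quality in stochastic programs,'' \emph{Oper. Res. Lett.}, vol. 24, 1999.
\bibitem{pfanzagl} J. Pfanzagl, ``Consistency of maximum likelihood estimators for certain nonparametric families, in particular: mixtures,'' \emph{J. Statist. Plann. Inference}, vol. 19, 1988.
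\bibitem{patilea} V. Patilea, ``Convex models, MLE and misspecification,'' \emph{Ann. Statist.}, vol. 29, 2001.
\bibitem{agrawal} R. Agrawal, ``Finite-sample concentration of the multinomial in relative entropy,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{ram} A. Ram, M. Larsson, J. Ruf, and A. Ramdas, ``Strong duality for the GROW criterion,'' arXiv:2606.24768, 2026.
\bibitem{dwass} M. Dwass, ``Modified randomization tests for nonparametric hypotheses,'' \emph{Ann. Math. Statist.}, vol. 28, 1957.
\bibitem{alrw} V. Vovk, A. Gammerman, and G. Shafer, \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\bibitem{harrison} M. T. Harrison, ``Conservative hypothesis tests and confidence intervals using importance sampling,'' \emph{Biometrika}, vol. 99, 2012.
\bibitem{mourtada} J. Mourtada and S. Ga\"iffas, ``An improper estimator with optimal excess risk in misspecified density estimation and logistic regression,'' \emph{J. Mach. Learn. Res.}, vol. 23, 2022.
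\bibitem{dufour} J.-M. Dufour, ``Monte Carlo tests with nuisance parameters: a general approach to finite-sample inference and nonstandard asymptotics,'' \emph{J. Econometrics}, vol. 133, 2006.
\bibitem{emw} G. Elliott, U. K. M\"uller, and M. W. Watson, ``Nearly optimal tests when a nuisance parameter is present under the null hypothesis,'' \emph{Econometrica}, vol. 83, 2015.
\bibitem{df} P. Diaconis and D. Freedman, ``Finite exchangeable sequences,'' \emph{Ann. Probab.}, vol. 8, 1980.
\bibitem{vovk} V. Vovk, ``Universality of conformal prediction under the assumption of randomness,'' arXiv preprint, 2025.
\bibitem{ferguson} T. S. Ferguson, \emph{A Course in Large Sample Theory}. Chapman \& Hall, 1996.
\bibitem{gine} E. Gin\'e and A. Guillou, ``On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 37, 2001.
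\bibitem{vdvw} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{blum} A. Blum and A. Kalai, ``Universal portfolios with and without transaction costs,'' \emph{Mach. Learn.}, vol. 35, 1999.
\end{thebibliography}

\end{document}
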